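\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Iso}{\mathrm{I}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Two-sided kinematic formulae for tensorial curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

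\begin{abstract}
We determine the kinematic formulae for tensorial curvature measures of every rank and symmetry type, where each tensor argument may be attached to either of the two intersecting bodies. Arbitrary polynomial weights on the rotation group are included. For symmetric tensors and positive degree, we give an explicit spanning system in which all coefficients are equal to one. The formulae hold for polytopes and, for smooth curvature measures, for all convex bodies. They contain the local formulae of Hug and Weis and extend the global formulae of Bernig and Hug. We also evaluate the kinematic integral of the support measures on the ordinary intersection of two sets of support elements.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{principal kinematic formula} gives the mean intrinsic volumes of the intersection of a fixed and a moving convex body in $\R^n$. Let $\kappa_m$ be the volume of the $m$-dimensional unit ball and write, here and throughout, $k':=n+j-k$. Then
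\begin{equation}\label{pkf}
\int V_j(K\cap gK')\,\mu(\dd g)=\sum_{k=j}^n\frac{k!\,\kappa_k\,k'!\,\kappa_{k'}}{j!\,\kappa_j\,n!\,\kappa_n}\,V_k(K)V_{k'}(K'),
\end{equation}
where $\mu$ is the invariant measure on rigid motions (see \cite[Sect.~4.4]{Schneider}, \cite[Chap.~5]{SW}). Federer \cite{Federer} localized this identity to curvature measures. Formula \eqref{pkf} treats the two bodies alike. Moreover, as observed by Nijenhuis \cite{Nijenhuis}, all coefficients become one after a rescaling of the functionals. The aim of this paper is a tensorial theory with the same two features.

Tensor-valued versions of the intrinsic volumes were studied by McMullen \cite{McMullen}, and their localizations by Hug and Schneider \cite{HS}. Saienko \cite{Saienko} classified smooth tensor-valued curvature measures; see \cite{SchuhWann} for the present state of the classification problem. Hug and Weis \cite{HW1} found the kinematic formulae for the symmetric tensorial curvature measures $\phi_j^{r,s,l}$, and deduced Crofton formulae and global formulae from them \cite{HW2,HW3}. Their formulae are one-sided. The tensor is evaluated at vectors attached to the fixed body, and the moving body contributes only scalar curvature measures.

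Some arguments of the tensor may instead move with the second body. This leads to the intersectional kinematic operator of Bernig and Hug \cite{BH}, which follows a construction of Wannerer \cite{Wannerer}. Bernig and Hug consider translation invariant Minkowski tensors, that is, total measures. They describe a method for computing the operator and carry it out in the bi-ranks $(2,2)$, $(3,2)$ and $(3,3)$. We know of no earlier local formula of this two-sided kind.

A similar asymmetry occurs for normal directions. Goodey, Hug and Weil \cite{GHW} proved a one-sided kinematic formula for area measures. Glasauer's formula for support measures \cite{Glasauer} is two-sided, but it replaces the intersection of sets of support elements by a special operation.

Our main result, Theorem \ref{T1}, is a local two-sided formula for tensors of any rank and any symmetry type. It covers every integrand which is polynomial in the normal vector, the projection onto the face, and the rotation. For symmetric tensors and $j\ge1$ it takes the form
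\[
\int\psi_j^{\ba}(K\cap gK')=\sum_{k=j}^n\ \sum_{\bc+\bc'=\ba}\psi_k^{\bc}(K)\otimes\psi_{k'}^{\bc'}(K'),\qquad \ba,\bc,\bc'\in\N_0^3,
\]
with explicit measures $\psi_j^\ba$ (Theorem \ref{T2}). Theorem \ref{T3} passes from polytopes to convex bodies, and Theorem \ref{T4} treats Borel test functions and support measures. Sets of positive reach are not considered.

The translative part of the proof is the classical one, as in \cite{Schneider,HW1}. For the rotational part, we replace the tensor arguments by Gaussian vectors and absorb the squared subspace determinant by passing from $\OO(n)$ to $\OO(n+2)$. The Fourier transform then factorizes the integral. Fourier transforms have appeared in this subject in \cite{BH,FW,GHW}, and the angular coordinates used for Theorem \ref{T4} are of the kind used in \cite{RZ}.

Section \ref{S2} introduces the measures and some operators on polynomials. The results are stated and compared with earlier ones in Section \ref{S3}. Section \ref{S4} provides the integral formulae needed for the proofs in Sections \ref{S5} and \ref{S6}. A continuity lemma is deferred to the appendix.

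\section{Preliminaries}\label{S2}

Let $n\ge2$. We write $\cK^n$ and $\cP^n$ for the convex bodies and the polytopes in $\R^n$. For $P\in\cP^n$, $\cF_j(P)$ is the set of $j$-faces, $F^0$ the direction space of a face $F$, and $N(P,F)$ its normal cone. Integrals over a $j$-face, or over a cone in its orthogonal complement, are taken with respect to $\cH^j$ and $\cH^{n-j}$, respectively. The orthogonal projection onto a subspace $L$ is $p_L$. For subspaces with $\dim F+\dim F'\ge n$, the subspace determinant $[F,F']$ is the volume spanned by orthonormal bases of $F^\perp$ and $F'^\perp$.

We put $\omega_m:=m\kappa_m$ and $(c)_i:=c(c+1)\cdots(c+i-1)$, and recall that
\[
\omega_{m+2}=2\pi\kappa_m,\qquad \int_0^\infty r^{m-1}\ee^{-\pi r^2}\dd r=\omega_m^{-1}.
\]
The Haar probability measure of an orthogonal group is denoted by $\nu$. The group $\Iso$ of all isometries $g\colon x\mapsto\vartheta x+t$ carries the measure $\mu=\nu\otimes\cH^n$. The letter $\vartheta$ always denotes the linear part of $g$.

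\subsection*{Tensorial curvature measures}
Fix $q\in\N$. Let $\Sym_q$ be the space of real symmetric $q\times q$ matrices, and let $\cA$ be the space of real polynomials in $(\tau,X,S)\in\R^q\times\Sym_q\times\Sym_q$. For a \emph{weight} $w\in\cA$, a subspace $L$, a vector $y\in L^\perp$ and a matrix $Z\in\R^{n\times q}$, put
\[
w[y,L,Z]:=w\bigl(Z^\top y,\ Z^\top p_{L^\perp}Z,\ Z^\top p_LZ\bigr).
\]
For $P\in\cP^n$, a Borel set $\beta\subset\R^n$ and $0\le j\le n$, we define
\[
\phi_j^w(P,\beta;Z):=\sum_{F\in\cF_j(P)}\cH^j(F\cap\beta)\int_{N(P,F)}w[y,F^0,Z]\,\ee^{-\pi|y|^2}\dd y .
\]
The part which is linear in each column of $Z$ is a measure with values in the tensors of rank $q$. By the first fundamental theorem of invariant theory, these measures include the integrals of all $\OO(n)$-covariant tensor functions of the unit normal and the face direction.

Symmetric tensors are identified with homogeneous polynomials in one vector $z$, so they correspond to $q=1$. The metric tensor is $Q(z)=|z|^2$. The weight
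\begin{equation}\label{wsml}
w_j^{s,m,l}:=\frac{\tau^s}{s!}\,(X+S)^m\,\frac{\pi^lS^l}{(j/2)_l}\qquad(l=0\text{ if }j=0)
\end{equation}
gives the measure $Q^m\phi_j^{s,l}$, where $\phi_j^{s,l}$ is the measure $\phi_j^{0,s,l}$ of \cite{HW1}. As there, $\phi_0^{s,l}:=0$ for $l\ge1$. The measure $\phi_j^{r,s,l}$ has density $x^r/r!$ with respect to $\phi_j^{s,l}$.

\subsection*{Operators on polynomials}
Let $L$ be an $m$-dimensional Euclidean space and $S\in\Sym_q$ positive semidefinite. We write $\Xi_{L,S}$ for a random $q$-tuple of vectors in $L$ whose coordinate matrix, in an orthonormal basis, has $m$ independent centred Gaussian rows with covariance $S/(2\pi)$. Its projections onto mutually orthogonal subspaces are independent and of the same type. A sum of independent such tuples in $L$ has as parameter the sum of the parameters.

For a polynomial $f$ on $\Sym_q$, let $(D_mf)(S):=\E f(\Xi_{L,S}^\top\Xi_{L,S})$. Equivalently,
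\begin{equation}\label{Dm}
D_m\,\ee^{\tr AS}=\det(I-AS/\pi)^{-m/2},\qquad A\in\Sym_q .
\end{equation}
Identities of this kind are read as identities of power series in $A$. The operator $D_m$ preserves degrees. Since $\det(I-AS/\pi)$ is symmetric in $A$ and $S$, it is self-adjoint for the Fischer product, whose reproducing kernel is $\ee^{\tr AS}$. Let $D_m^+$ be the inverse of $D_m$ on its image and zero on its kernel.

Both operators are explicit. On the irreducible $\mathrm{GL}(q)$-module generated by the zonal polynomial of a partition $\lambda$, the operator $D_m$ is multiplication by $\pi^{-|\lambda|}\prod_i(\frac{m-i+1}2)_{\lambda_i}$; see \cite[Chap.~7]{Muirhead}. We shall use this only for $q=1$, where it reads $D_mS^l=\pi^{-l}(m/2)_lS^l$.

On $\cA$, we let $D_m$ and $D_m^+$ act in the variable $S$. We define $E_m$ by
\[
(E_mb)(\tau,X,S):=\E\, b(\tau,X+\Xi_{L,S}^\top\Xi_{L,S},S).
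\]
It multiplies $\ee^{\tr AX}f(\tau,S)$ by $\det(I-AS/\pi)^{-m/2}$, and its inverse multiplies by $\det(I-AS/\pi)^{m/2}$. We define the invertible operator $H_j$ by
\[
H_jb:=\frac{j!\,\kappa_{j+s}}{n!\,\kappa_n}\exp\Bigl(-\frac1{4\pi}\sum_{i,i'}X_{ii'}\,\partial_{\tau_i}\partial_{\tau_{i'}}\Bigr)b
\]
if $b$ is homogeneous of degree $s$ in $\tau$. Then we put
\[
\sigma_j:=H_j^{-1}E_{j+2}^{-1}D_j,\qquad \varrho_j:=D_j^+E_{j+2}H_j ,
\]
and call $\sigma_jw$ the \emph{symbol} of $w$.

Finally, use $Y:=X+\tau\tau^\top$ as a coordinate in place of $X$, and let $D$ be the operator $D_{n+1}$ acting in $Y$. In these coordinates, define $\Delta\colon\cA\to\cA\otimes\cA$ by
\begin{equation}\label{Delta}
\Delta b:=(D^+\otimes D^+)\bigl[(Db)(\tau+\tau',\,Y+Y',\,S+S')\bigr].
\end{equation}

\section{The main results}\label{S3}

In the following theorem, the columns of $Z$ are attached to the fixed polytope and those of $Z'$ to the moving one.

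\begin{Theorem}\label{T1}
Let $0\le j\le n$ and $w\in\cA$, and write $\Delta\sigma_jw=\sum_\gamma c_\gamma\otimes c'_\gamma$. Then, for $P,P'\in\cP^n$, Borel sets $\beta,\beta'\subset\R^n$ and $Z,Z'\in\R^{n\times q}$,
\begin{equation}\label{main}
\begin{split}
&\int_{\Iso}\phi_j^w(P\cap gP',\beta\cap g\beta';Z+\vartheta Z')\,\mu(\dd g)\\
&\qquad=\sum_{k=j}^n\sum_\gamma\phi_k^{\varrho_kc_\gamma}(P,\beta;Z)\,\phi_{k'}^{\varrho_{k'}c'_\gamma}(P',\beta';Z').
\end{split}
\end{equation}
\end{Theorem}

Formula \eqref{main} is an identity between measures on $\R^n\times\R^n$. Hence factors $f(x)h(g^{-1}x)$ may be inserted on the left, which takes care of the position tensors $x^r$.

Replace $Z$ and $Z'$ by the block matrices $(Z\,|\,I\,|\,0)$ and $(Z'\,|\,0\,|\,I)$. Then all entries of $y$, $p_L$ and $\vartheta$ are linear functions of the arguments of $w$. Theorem \ref{T1} therefore evaluates the kinematic integral for every polynomial in these three quantities. In particular, the rotation may have any polynomial density. The density $1+\det\vartheta$ gives the integral over proper motions.

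For symmetric tensors ($q=1$) the operators can be written out. Define a linear map $\psi_j$ from $\cA=\R[\tau,X,S]$ to tensorial curvature measures by
\begin{equation}\label{psi}
\psi_j(\tau^sX^mS^l):=\frac{j!\,s!\,\kappa_{j+s}}{n!\,\kappa_n}\sum_{p=0}^{\lfloor s/2\rfloor}\sum_{i=0}^{m+p}\frac{(-1)^{p+i}(l-1)_i}{4^p\pi^{p+i}p!}\binom{m+p}{i}Q^{m+p-i}\phi_j^{s-2p,l+i}.
\end{equation}
For $\ba=(s,m,l)\in\N_0^3$, put
\[
b_\ba:=\frac{\tau^s}{s!}\,\frac{(X+\tau^2)^m}{m!\,(\frac{n+1}2)_m}\,\frac{S^l}{l!},\qquad \psi_j^\ba:=\psi_j(b_\ba).
\]
The $b_\ba$ form a basis of $\cA$, and $\psi_j^\ba$ has rank $s+2m+2l$. We also put
\begin{equation}\label{symb}
\sigma_j^{s,m,l}:=\frac{n!\,\kappa_n}{j!}\sum_{p=0}^{\lfloor s/2\rfloor}\sum_{i=0}^m\frac{(l-1)_i}{4^p\pi^{p+i}p!}\binom mi\frac{\tau^{s-2p}X^{m+p-i}S^{l+i}}{(s-2p)!\,\kappa_{j+s-2p}} .
\end{equation}

\begin{Theorem}\label{T2}
Let $P,P'\in\cP^n$, let $\beta,\beta'\subset\R^n$ be Borel sets, and let $z,z'\in\R^n$.

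{\rm(a)} For $1\le j\le n$ and $\ba\in\N_0^3$,
\begin{equation}\label{normal}
\begin{split}
&\int_{\Iso}\psi_j^\ba(P\cap gP',\beta\cap g\beta')(z+\vartheta z')\,\mu(\dd g)\\
&\qquad=\sum_{k=j}^n\ \sum_{\bc+\bc'=\ba}\psi_k^{\bc}(P,\beta)(z)\;\psi_{k'}^{\bc'}(P',\beta')(z').
\end{split}
\end{equation}

{\rm(b)} Let $0\le j\le n$ and $s,m,l\in\N_0$, with $l=0$ if $j=0$, and write $\sigma_j^{s,m,l}=\sum_\ba d_\ba b_\ba$. Then $Q^m\phi_j^{s,l}=\sum_\ba d_\ba\psi_j^\ba$, and \eqref{normal} holds after multiplication by $d_\ba$ and summation over $\ba$.

If $n\ge3$ or $z'=0$, the same formulae hold for the integral over proper motions, with $\nu$ replaced by the Haar probability measure of $\mathrm{SO}(n)$.
\end{Theorem}

The main theorem of \cite{HW1} is the case $z'=0$, $m=0$ of part (b). Indeed, only $\bc'=0$ contributes, and the right side becomes
\[
\sum_k\frac{k'!\,\kappa_{k'}}{n!\,\kappa_n}\,\psi_k(\sigma_j^{s,0,l})(P,\beta)(z)\,\phi_{k'}^{0,0}(P',\beta').
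\]
By \eqref{psi} and \eqref{symb}, the coefficient of $Q^{m-i}\phi_k^{s-2m,l+i}$ in $\psi_k(\sigma_j^{s,0,l})$ is
\[
\frac{k!}{j!}\,\frac{(-1)^i(l-1)_i}{(4\pi)^m m!\,\pi^i}\binom mi\sum_{p=0}^m(-1)^{m-p}\binom mp\frac{\kappa_{k+s-2p}}{\kappa_{j+s-2p}}.
\]
The Chu--Vandermonde identity evaluates the last sum as
\[
\pi^{(k-j)/2}\,\Bigl(\frac{k-j}2\Bigr)_m\,\frac{\Gamma(\frac{j+s}2-m+1)}{\Gamma(\frac{k+s}2+1)},
\]
and this gives the coefficients $c_{n,j,k}^{s,l,i,m}$ of \cite{HW1}.

The part of \eqref{normal} of bidegree $(p,p')$ in $(z,z')$ is $\binom{p+p'}{p}$ times the local Bernig--Hug operator of bi-rank $(p,p')$. Taking $\beta=\beta'=\R^n$, we obtain their global operator in all bi-ranks. As an example, let $j\ge1$. The total measures satisfy $\phi_k^{1,0}=0$ and McMullen's relation
\[
k\,\phi_k^{s,1}=2\pi Q\phi_k^{s,0}-4\pi^2(s+2)\phi_k^{s+2,0}
\]
(see \cite{McMullen,HW3}). They give $\psi_k^{(1,1,0)}=0$ and $\psi_k^{(3,0,0)}=\frac{2\pi\,k!\,\kappa_{k+1}}{k\,n!\,\kappa_n}\phi_k^{3,0}$. The coefficient of $b_{(6,0,0)}$ in $\sigma_j^{6,0,0}$ is $\frac{n!\,\kappa_n}{8\pi^3j!\,\kappa_j}(j+1)(j-1)(j-3)$. Together these reproduce the formula of bi-rank $(3,3)$ in \cite[Theorem 4]{BH}.

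We turn to convex bodies. A weight is called \emph{regular} if it is a sum of terms $f(\tau,X+S)\,M(S)$, where $f$ is a polynomial and $M$ is $1$ or a minor of $S$. Regular weights give smooth curvature measures. The weight \eqref{wsml} is regular for $l\le1$.

\begin{Theorem}\label{T3}
If $w$ is regular, then $\phi_j^w$ has a weakly continuous extension to $\cK^n$. The $c_\gamma,c'_\gamma$ can be chosen so that all measures on the right side of \eqref{main} have regular weights, and \eqref{main} then holds for all convex bodies. Theorem \ref{T2} holds for all convex bodies if $l\le1$.
\end{Theorem}

Our last result allows Borel functions in place of polynomials. Let $0\le j\le n-1$. A \emph{$j$-flag} is a triple $(x,u,L)$ with $x\in\R^n$, $u\in\Sn$, and $L$ a $j$-dimensional subspace of $u^\perp$. For a bounded Borel function $f$ of $j$-flags, put
\[
\Theta_j(P,f):=\sum_{F\in\cF_j(P)}\int_F\int_{N(P,F)}f(x,y/|y|,F^0)\,\ee^{-\pi|y|^2}\dd y\,\dd x .
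\]
If $f$ does not depend on $L$, this is the integral of $f$ with respect to the support measure $\Lambda_j(P,\cdot)$. Let $\bar\Theta(P,f):=\int_P\E f(x,u,L)\,\dd x$, where $(u,L)$ is uniformly distributed, and let $(gf)(x,u,L):=f(g^{-1}x,\vartheta^{-1}u,\vartheta^{-1}L)$.

For $j<k<n$ and $\alpha\in(0,\pi)$, we define a function of $k$-flags by
\[
(R_k^\alpha f)(x,u,F):=\frac{n-1}k\,\E\bigl[\,|p_Fe|^2f(x,\cos\alpha\,u+\sin\alpha\,e,L)\bigr].
\]
Here $e$ is uniform in $\Sn\cap u^\perp$ and, given $e$, $L$ is a uniform $j$-dimensional subspace of $F\cap e^\perp$. On the triangle $T:=\{\alpha,\alpha'>0,\ \alpha+\alpha'<\pi\}$ we consider the measure $\Omega_k$ with density
\[
\frac{\omega_{n-k}\,\omega_{n-k'}\,\omega_{n-1}}{\omega_{n-j}\,\omega_n}\,\frac{k!\,k'!}{j!\,(n-1)\,(n-1)!}\,\sin^{j+1}(\alpha+\alpha')\,\sin^{k-j-1}\alpha\,\sin^{k'-j-1}\alpha' .
\]

\begin{Theorem}\label{T4}
{\rm(a)} For $P,P'\in\cP^n$ and bounded Borel functions $f,h$ of $j$-flags,
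\begin{align*}
\int_{\Iso}\Theta_j(P\cap gP',f\cdot gh)\,\mu(\dd g)
&=\Theta_j(P,f)\bar\Theta(P',h)+\bar\Theta(P,f)\Theta_j(P',h)\\
&\quad+\sum_{k=j+1}^{n-1}\int_T\Theta_k(P,R_k^\alpha f)\,\Theta_{k'}(P',R_{k'}^{\alpha'}h)\,\dd\Omega_k .
\end{align*}

{\rm(b)} The measures $\Lambda_k^\alpha(P,\eta):=\Theta_k(P,R_k^\alpha\mathbf 1_\eta)$ on $\R^n\times\Sn$ have weakly continuous extensions to $\cK^n$. For $K,K'\in\cK^n$ and Borel sets $\eta,\eta'\subset\R^n\times\Sn$,
\begin{align*}
\int_{\Iso}\Lambda_j(K\cap gK',\eta\cap g\eta')\,\mu(\dd g)
&=\Lambda_j(K,\eta)\Lambda_n(K',\eta')+\Lambda_n(K,\eta)\Lambda_j(K',\eta')\\
&\quad+\sum_{k=j+1}^{n-1}\int_T\Lambda_k^\alpha(K,\eta)\,\Lambda_{k'}^{\alpha'}(K',\eta')\,\dd\Omega_k ,
\end{align*}
where $\Lambda_n(K,\cdot)$ is the product of Lebesgue measure on $K$ and the uniform distribution on $\Sn$.
\end{Theorem}

\section{Some auxiliary results}\label{S4}

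The first lemma recovers an invariant polynomial from its Gaussian means.

\begin{Lemma}\label{Lgauss}
{\rm(a)} The kernel of $D_m$ consists of the polynomials which vanish at $V^\top V$ for all $V\in\R^{m\times q}$.

{\rm(b)} Let $f$ be an $\OO(m)\times\OO(m')$-invariant polynomial on $\R^{m\times q}\times\R^{m'\times q}$. Put $\bar f(S,S'):=\E f(\Xi_{\R^m,S},\Xi_{\R^{m'},S'})$, with independent arguments. Then
\[
f(V,V')=\bigl((D_m^+\otimes D_{m'}^+)\bar f\bigr)(V^\top V,V'^\top V').
\]

{\rm(c)} For a polynomial $f$ on $\Sym_q$ and $V,V'\in\R^{m\times q}$, the mean of
\[
f\bigl((V+\vartheta V')^\top(V+\vartheta V')\bigr)
\]
over $\vartheta\in\OO(m)$ is the value of $(D_m^+\otimes D_m^+)[(D_mf)(Y+Y')]$ at $Y=V^\top V$, $Y'=V'^\top V'$.
\end{Lemma}

\begin{proof}
(a) If $D_mf=0$, then $\int f(V^\top V)\ee^{-\tr AV^\top V}\dd V=0$ for all positive definite $A$. Differentiation with respect to $A$ gives $\int f(V^\top V)^2\ee^{-\tr V^\top V}\dd V=0$. The converse is clear.

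(b) By the first fundamental theorem, $f(V,V')=f_0(V^\top V,V'^\top V')$ with a polynomial $f_0$. Hence $\bar f=(D_m\otimes D_{m'})f_0$. The range of $\mathrm{id}-D_m^+D_m$ is the kernel of $D_m$, so the assertion follows from (a).

(c) The mean is an $\OO(m)\times\OO(m)$-invariant polynomial in $(V,V')$. For Gaussian arguments with parameters $Y$ and $Y'$, its expectation is $(D_mf)(Y+Y')$. Now apply (b).
\end{proof}

For the rest of this section, let $j\le k\le n$, and let $F,F'\subset\R^n$ be subspaces of dimensions $k$ and $k'$. We regard $\R^n$ as a subspace of $\R^{n+2}$, while $F^\perp$ and $F'^\perp$ continue to denote the complements in $\R^n$. For $\vartheta$ in $\OO(n)$ or in $\OO(n+2)$, let $M(\vartheta)$ be the matrix of the bilinear form $\langle v,\vartheta v'\rangle$ on $F^\perp\times F'^\perp$ in fixed orthonormal bases.

\begin{Lemma}\label{Lshift}
For every Borel function $f\ge0$,
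\[
\int_{\OO(n)}[F,\vartheta F']^2f(M(\vartheta))\,\nu(\dd\vartheta)=\frac{k!\,k'!}{j!\,n!}\int_{\OO(n+2)}f(M(\vartheta))\,\nu(\dd\vartheta).
\]
\end{Lemma}

\begin{proof}
Put $a:=n-k$ and $a':=n-k'$. We may assume $a,a'\ge1$. If $a+a'\le d$, an $a\times a'$ block $M$ of a Haar distributed element of $\OO(d)$ has a density proportional to $\det(I-M^\top M)^{(d-a-a'-1)/2}$ on $\{\|M\|<1\}$; see \cite[Chap.~7]{Eaton}. Here $a+a'=n-j\le n$, and the Gram determinant gives $[F,\vartheta F']^2=\det(I-M^\top M)$. So the two sides agree up to a constant factor.

To find the factor, note that $[F,\vartheta F']^2=\langle(\bigwedge^ap_{\vartheta F'})\ell,\ell\rangle$, where $\ell$ is a unit $a$-vector spanning $F^\perp$. The mean of $\bigwedge^ap_{\vartheta F'}$ is a multiple of the identity with trace $\binom{k'}a$. The factor is therefore $\binom{k'}a/\binom na=k!\,k'!/(j!\,n!)$.
\end{proof}

Let $C\subset F^\perp$ and $C'\subset F'^\perp$ be polyhedral cones. A linear substitution shows that $[F,\vartheta F']\int_C\int_{C'}\ee^{-c|v+\vartheta v'|^2}\dd v'\dd v$ is bounded in $\vartheta\in\OO(n)$ for each $c>0$. Since $|v+\vartheta v'|$ depends on $\vartheta$ only through $M(\vartheta)$, Lemma \ref{Lshift} yields
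\begin{equation}\label{finite}
\int_{\OO(n+2)}\int_C\int_{C'}\ee^{-c|v+\vartheta v'|^2}\dd v'\,\dd v\,\nu(\dd\vartheta)<\infty .
\end{equation}

The next proposition is the source of the product structure. For $b\in\cA$, $y\in\R^{n+2}$ and $Z\in\R^{(n+2)\times q}$, put
\[
G_jb\,(y;Z,S):=(H_jb)(Z^\top y,Z^\top Z,S)\,\ee^{-\pi|y|^2}.
\]

\begin{Proposition}\label{Pfourier}
Let $b\in\cA$ and $\Delta b=\sum_\gamma c_\gamma\otimes c_\gamma'$. For $Z,Z'\in\R^{(n+2)\times q}$ and $S,S'\in\Sym_q$,
\begin{align*}
&\frac{k!\,k'!}{j!\,n!}\int_{\OO(n+2)}\int_C\int_{C'}G_jb\,(v+\vartheta v';Z+\vartheta Z',S+S')\,\dd v'\,\dd v\,\nu(\dd\vartheta)\\
&\qquad=\sum_\gamma\int_CG_kc_\gamma\,(v;Z,S)\,\dd v\int_{C'}G_{k'}c'_\gamma\,(v';Z',S')\,\dd v' .
\end{align*}
\end{Proposition}

\begin{proof}
Let $\xi$ be uniform in $\mathbb S^{n+1}$ and put
\[
\hat b(y;Z,S):=\E\bigl[\ee^{2\pi\ii\langle\xi,y\rangle}\,b(-\ii Z^\top\xi,Z^\top Z,S)\bigr].
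\]
This is a bounded function of $y$.

\emph{Step 1: a Fourier representation.} For $\zeta\in\R^q$,
\[
\ee^{\langle Z\zeta,y\rangle-|Z\zeta|^2/(4\pi)}\,\ee^{-\pi|y|^2}=\int_{\R^{n+2}}\ee^{2\pi\ii\langle x,y\rangle}\,\ee^{-\ii\langle Z\zeta,x\rangle}\,\ee^{-\pi|x|^2}\dd x .
\]
Compare coefficients in $\zeta$ and introduce polar coordinates. If $b$ is homogeneous of degree $s$ in $\tau$, we obtain
\begin{equation}\label{radial}
G_jb\,(y;Z,S)=\frac{j!}{n!}\int_0^\infty r^{n-j}\,\hat b(ry;Z,S)\,\chi_{j+s}(\dd r).
\end{equation}
Here $\chi_m(\dd r):=\omega_{m+2}r^{m+1}\ee^{-\pi r^2}\dd r$ is a probability measure, and we have used $\kappa_{j+s}\omega_{n+2}/\kappa_n=\omega_{j+s+2}$.

\emph{Step 2: one cone.} For $\delta>0$, put $g_{b,C}(\delta):=\int_C\hat b(v;Z,S)\ee^{-\delta|v|}\dd v$. We claim that $g_{b,C}$ is bounded and has a limit $g_{b,C}(0)$ as $\delta\to0$.

If $k=n$, the function is constant. Otherwise let $a:=n-k$, use polar coordinates in $C$, and condition on $\zeta=\langle\xi,u\rangle$. This gives
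\[
g_{b,C}(\delta)=\int_{C\cap\Sn}\int_{-1}^1\frac{f_u(\zeta)\,(1-\zeta^2)^{(n-1)/2}}{(\delta-2\pi\ii\zeta)^a}\,\dd\zeta\,\cH^{a-1}(\dd u).
\]
The $f_u$ are polynomials which do not depend on $\delta$, and their degrees and coefficients are bounded uniformly in $u$. The integrand is holomorphic in the upper half-plane and continuous up to the real axis. We may therefore replace $[-1,1]$ by the upper unit semicircle. There $|\delta-2\pi\ii\zeta|\ge2\pi$ for all $\delta\ge0$, which proves the claim.

Now apply \eqref{radial} with $k$ in place of $j$. For $b$ homogeneous of degree $s$ in $\tau$,
\[
\int_CG_kb\,(v;Z,S)\,\ee^{-\delta|v|}\dd v=\frac{k!}{n!}\int_0^\infty g_{b,C}(\delta/r)\,\chi_{k+s}(\dd r).
\]
By dominated convergence and linearity, every $b\in\cA$ satisfies
\begin{equation}\label{onecone}
\int_CG_kb\,(v;Z,S)\,\dd v=\frac{k!}{n!}\,g_{b,C}(0).
\end{equation}

\emph{Step 3: the rotation.} Let $\vartheta\in\OO(n+2)$ be Haar distributed and independent of $\xi$. Then $\xi$ and $\xi':=\vartheta^{-1}\xi$ are independent and uniform. Given both, $\vartheta$ is a uniformly distributed isometry from $\xi'^\perp$ onto $\xi^\perp$.

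At the point $\tau=-\ii Z^\top\xi$, $X=Z^\top Z$, the coordinate $Y$ equals $Z^\top p_{\xi^\perp}Z$. For $W:=Z+\vartheta Z'$ we have
\[
W^\top\xi=Z^\top\xi+Z'^\top\xi',\qquad p_{\xi^\perp}W=p_{\xi^\perp}Z+\vartheta p_{\xi'^\perp}Z',
\]
and also $\langle\xi,v+\vartheta v'\rangle=\langle\xi,v\rangle+\langle\xi',v'\rangle$. We take the conditional mean given $(\xi,\xi')$ by Lemma \ref{Lgauss}(c) with $m=n+1$. In view of \eqref{Delta}, this gives
\begin{equation}\label{factor}
\int_{\OO(n+2)}\hat b(v+\vartheta v';W,S+S')\,\nu(\dd\vartheta)=\sum_\gamma\hat c_\gamma(v;Z,S)\,\hat c'_\gamma(v';Z',S').
\end{equation}

\emph{Step 4: two cones.} We may assume that $b$ is homogeneous of degree $s$ in $\tau$. Insert the factor $\ee^{-\delta(|v|+|v'|)}$ on the left side of the assertion. By \eqref{radial}, \eqref{factor} and $n-j=(n-k)+(n-k')$, the result is
\[
\frac{k!}{n!}\,\frac{k'!}{n!}\sum_\gamma\int_0^\infty g_{c_\gamma,C}(\delta/r)\,g_{c'_\gamma,C'}(\delta/r)\,\chi_{j+s}(\dd r).
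\]
Let $\delta\to0$. Dominated convergence applies by \eqref{finite} and Step 2, and \eqref{onecone} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

We first integrate over translations, which leaves one rotational integral for each pair of faces. This integral is evaluated through its Gaussian means. Finally, we compute the operators for $q=1$.

\subsection{The translative part}

We use the following standard facts (see the proof of \cite[Theorem 4.4.2]{Schneider}, or \cite[Sect.~5.1]{HW1}). For almost all $\vartheta$ and then almost all $t$, the $j$-faces of $P\cap gP'$ are exactly the nonempty sets $F\cap gF'$ with $F\in\cF_k(P)$, $F'\in\cF_{k'}(P')$ and $j\le k\le n$. Each arises from a unique pair $(F,F')$, and its normal cone is the direct sum $N(P,F)+\vartheta N(P',F')$.

Let $\varphi(x,x',y,L)$ be a Borel function of at most polynomial growth in $y$, uniformly in the other variables. Fubini's theorem for the map $(x,x')\mapsto t=x-\vartheta x'$ on $F\times F'$ produces a factor $[F^0,\vartheta F'^0]$. The substitution $y=v+\vartheta v'$ in the normal cone produces the same factor again. Thus, for almost all $\vartheta$,
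\begin{equation}\label{trans}
\begin{split}
&\int_{\R^n}\sum_{G\in\cF_j(P\cap gP')}\int_G\int_{N(P\cap gP',G)}\varphi(x,g^{-1}x,y,G^0)\,\ee^{-\pi|y|^2}\dd y\,\dd x\,\dd t\\
&\quad=\sum_{k=j}^n\sum_{F\in\cF_k(P)}\sum_{F'\in\cF_{k'}(P')}[F^0,\vartheta F'^0]^2\int_F\int_{F'}\int_{N(P,F)}\int_{N(P',F')}\\
&\qquad\qquad\varphi(x,x',v+\vartheta v',F^0\cap\vartheta F'^0)\,\ee^{-\pi|v+\vartheta v'|^2}\dd v'\,\dd v\,\dd x'\,\dd x .
\end{split}
\end{equation}

Let $F,F',C,C'$ be subspaces and cones as in Section \ref{S4}. With $y:=v+\vartheta v'$ and $L:=F\cap\vartheta F'$, put
\[
J(Z,Z'):=\int_{\OO(n)}[F,\vartheta F']^2\int_C\int_{C'}w[y,L,Z+\vartheta Z']\,\ee^{-\pi|y|^2}\dd v'\,\dd v\,\nu(\dd\vartheta).
\]
By \eqref{trans}, Theorem \ref{T1} follows once we show that
\begin{equation}\label{goal}
\begin{split}
J(Z,Z')=\sum_\gamma&\int_C(\varrho_kc_\gamma)[v,F,Z]\,\ee^{-\pi|v|^2}\dd v\\
&\times\int_{C'}(\varrho_{k'}c'_\gamma)[v',F',Z']\,\ee^{-\pi|v'|^2}\dd v' .
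\end{split}
\end{equation}

\subsection{The rotational part}

The function $J$ is a polynomial. By the invariance of $\nu$, it does not change if an orthogonal map fixing $F^\perp$ pointwise is applied to $Z$. The same holds for $F'^\perp$ and $Z'$.

Fix matrices $Z_0$ and $Z_0'$ with columns in $F^\perp$ and $F'^\perp$, respectively, and positive semidefinite $S,S'\in\Sym_q$. We shall compute
\[
\bar J:=\E\,J(Z_0+\Xi_{F,S},\,Z'_0+\Xi_{F',S'}).
\]
Gaussian tuples occurring together are always independent.

For almost all $\vartheta$ we have $\dim L=j$ and $L^\perp=F^\perp\oplus\vartheta F'^\perp$. Put $W:=Z_0+\Xi_{F,S}+\vartheta(Z'_0+\Xi_{F',S'})$. Then $p_LW$ is distributed as $\Xi_{L,S+S'}$. It is independent of $U:=p_{L^\perp}W$, which is distributed as
\begin{equation}\label{U}
Z_0+\vartheta Z_0'+\Xi_{F\cap L^\perp,S}+\Xi_{\vartheta F'\cap L^\perp,S'} .
\end{equation}
Taking the mean over $p_LW$ first, we get
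\begin{equation}\label{down}
\E\,w[y,L,W]=\E\,(D_jw)(U^\top y,U^\top U,S+S').
\end{equation}

Now repeat the construction in $\R^{n+2}$, with $\tilde F:=F\oplus\R^2$, $\tilde F':=F'\oplus\R^2$ and $\tilde\vartheta\in\OO(n+2)$. This defines $\tilde y$, $\tilde L$, $\tilde W$ and $\tilde U$. Almost surely $\dim\tilde L=j+2$, and
\[
\tilde W^\top\tilde y=\tilde U^\top\tilde y,\qquad \tilde W^\top\tilde W=\tilde U^\top\tilde U+\tilde W^\top p_{\tilde L}\tilde W .
\]
For $b:=\sigma_jw$ we have $E_{j+2}H_jb=D_jw$. Taking the mean over $p_{\tilde L}\tilde W$ first, we therefore get
\begin{equation}\label{up}
\E\,(H_jb)(\tilde W^\top\tilde y,\tilde W^\top\tilde W,S+S')=\E\,(D_jw)(\tilde U^\top\tilde y,\tilde U^\top\tilde U,S+S').
\end{equation}

Suppose that $M(\vartheta)=M(\tilde\vartheta)$. Then $v+\vartheta v'\mapsto v+\tilde\vartheta v'$, for $v\in F^\perp$ and $v'\in F'^\perp$, is an isometry from $L^\perp$ onto the complement of $\tilde L$ in $\R^{n+2}$. The spaces $F\cap L^\perp$ and $\vartheta F'\cap L^\perp$ are the orthogonal complements of $F^\perp$ and $\vartheta F'^\perp$ in $L^\perp$, so the isometry maps them onto their counterparts. By \eqref{U}, it takes $y$ to $\tilde y$ and the distribution of $U$ to that of $\tilde U$.

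Consequently, the right sides of \eqref{down} and \eqref{up} are the same function of $(M,v,v')$. Lemma \ref{Lshift} now gives
\[
\bar J=\frac{k!\,k'!}{j!\,n!}\,\E\int_{\OO(n+2)}\int_C\int_{C'}G_jb\,(v+\tilde\vartheta v';\tilde Z+\tilde\vartheta\tilde Z',S+S')\,\dd v'\,\dd v\,\nu(\dd\tilde\vartheta),
\]
where $\tilde Z:=Z_0+\Xi_{\tilde F,S}$ and $\tilde Z':=Z'_0+\Xi_{\tilde F',S'}$. The interchanges of integrals are justified by \eqref{finite}.

We apply Proposition \ref{Pfourier} and then take the expectation. Since $\tilde Z$ and $\tilde Z'$ are independent and $\dim\tilde F=k+2$, $\dim\tilde F'=k'+2$, we arrive at
\begin{align*}
\bar J=\sum_\gamma&\int_C(E_{k+2}H_kc_\gamma)(Z_0^\top v,Z_0^\top Z_0,S)\,\ee^{-\pi|v|^2}\dd v\\
&\times\int_{C'}(E_{k'+2}H_{k'}c'_\gamma)(Z_0'^\top v',Z_0'^\top Z'_0,S')\,\ee^{-\pi|v'|^2}\dd v' .
\end{align*}
Finally, apply Lemma \ref{Lgauss}(b) to $J$ as a function of $(p_FZ,p_{F'}Z')$, with $Z_0=p_{F^\perp}Z$ and $Z'_0=p_{F'^\perp}Z'$ fixed. Because $\varrho_k=D_k^+E_{k+2}H_k$, this yields \eqref{goal} and proves Theorem \ref{T1}.\qed

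\subsection{Simplifying the coefficients}

Let $q=1$. From $D_jS^l=\pi^{-l}(j/2)_lS^l$ we obtain
\[
D_j\Bigl[\ee^{A(X+S)}\frac{\pi^lS^l}{(j/2)_l}\Bigr]=\ee^{AX}S^l\,(1-AS/\pi)^{-j/2-l},
\]
where $l=0$ if $j=0$. The operator $E_{j+2}^{-1}$ turns the right side into $\ee^{AX}S^l(1-AS/\pi)^{1-l}$. Comparing coefficients in $A$ gives
\begin{equation}\label{dict}
E_{j+2}^{-1}D_jw_j^{s,m,l}=\frac{\tau^s}{s!}\sum_{i=0}^m\binom mi\frac{(l-1)_i}{\pi^i}X^{m-i}S^{l+i}.
\end{equation}
An application of $H_j^{-1}$ shows that $\sigma_jw_j^{s,m,l}$ is the polynomial \eqref{symb}.

For $j\ge1$, the operator $D_j$ is invertible. With $x:=AS/\pi$ we have
\[
\sum_{i\ge0}\frac{(l-1)_i}{i!}(-x)^i(1-x)^{1-l-i}=1,
\]
so the inverse of \eqref{dict} is
\[
D_j^{-1}E_{j+2}\Bigl[\frac{\tau^s}{s!}X^mS^l\Bigr]=\sum_{i=0}^m\binom mi\frac{(l-1)_i}{(-\pi)^i}\,w_j^{s,m-i,l+i}.
\]
Composing with $H_j$, we see that $\phi_j^{\varrho_jb}=\psi_j(b)$ for all $b\in\cA$. This also holds for $j=0$, since $D_0^+E_2$ simply sets $S=0$ and $\phi_0^{s,l}=0$ for $l\ge1$.

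In the coordinates $(\tau,Y,S)$ we have $Db_\ba=\frac{\tau^s}{s!}\frac{(Y/\pi)^m}{m!}\frac{S^l}{l!}$. The binomial theorem therefore gives
\[
\Delta b_\ba=\sum_{\bc+\bc'=\ba}b_\bc\otimes b_{\bc'} .
\]
For $j\ge1$ we have $\sigma_j\varrho_j=\mathrm{id}$, so part (a) is Theorem \ref{T1} for $w=\varrho_jb_\ba$. Part (b) is Theorem \ref{T1} for $w=w_j^{s,m,l}$. The identity $Q^m\phi_j^{s,l}=\psi_j(\sigma_j^{s,m,l})$ holds because $\varrho_j\sigma_jw-w$ lies in the kernel of $D_j$. By Lemma \ref{Lgauss}(a), weights in this kernel give the zero measure in degree $j$.

It remains to consider proper motions. The integrand of $J$ does not change if $\vartheta$ is multiplied from the left by the reflection along a nonzero vector of $F\cap z^\perp$. Nor does it change if $\vartheta$ is multiplied from the right by the reflection along a nonzero vector of $F'\cap z'^\perp$. Since $k+k'\ge n$, such a vector exists whenever $n\ge3$ or $z'=0$. Then both components of $\OO(n)$ contribute equally to $J$. This proves Theorem \ref{T2}.\qed

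\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S6}

\subsection{General convex bodies}\label{S61}

Let $\ell_L$ be a unit $j$-vector spanning $L$. A minor of $Z^\top p_LZ$ of order $i\le j$ is the scalar product of the contractions of $\ell_L$ with two $i$-vectors formed from columns of $Z$. Minors of higher order vanish. A regular weight is thus a quadratic form in $\ell_L$, and Lemma \ref{Lcont} extends $\phi_j^w$ to $\cK^n$. The case $j=n$ is trivial.

Let $\cM\subset\cA$ be spanned by the products $f(\tau,X)M(S)$, with $M$ equal to $1$ or to a minor of $S$. The operators $H_j^{\pm1}$ preserve $\cM$. A minor of $S+S'$ is a signed sum of products of minors of $S$ and $S'$, hence $\Delta\cM\subset\cM\otimes\cM$. We show that $\sigma_j$ maps regular weights into $\cM$, and that $\varrho_k$ maps $\cM$ to regular weights modulo the kernel of $D_k$.

Let $\tr_i$ denote the sum of the principal minors of order $i$. The functions $S\mapsto\tr_i(BS)$, for $B\in\R^{q\times q}$, span the minors of order $i$. The factor $\ee^{\tr A\Xi^\top\Xi}$ changes the parameter of a Gaussian tuple from $S$ to $S_A:=S(I-AS/\pi)^{-1}$. Together with the Cauchy--Binet formula, this gives
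\begin{equation}\label{minors}
\begin{split}
&D_m\bigl[\ee^{\tr A(X+S)}\tr_i(BS)\bigr]\\
&\qquad=\frac{i!}{(2\pi)^i}\binom mi\,\ee^{\tr AX}\det(I-AS/\pi)^{-m/2}\tr_i(BS_A).
\end{split}
\end{equation}
We also have
\begin{equation}\label{detid}
\det(I-AS/\pi)\sum_i\tr_i(BS_A)=\det\bigl(I+(B-A/\pi)S\bigr).
\end{equation}

Apply $E_{j+2}^{-1}$ to \eqref{minors} with $m=j$. The result is a multiple of $\ee^{\tr AX}$ times the part of \eqref{detid} of degree $i$ in $B$. This part is a linear combination of minors of $S$, so $\sigma_jw\in\cM$ for regular $w$.

Conversely, \eqref{detid} shows that
\[
E_{k+2}\bigl[\ee^{\tr AX}\det(I+BS)\bigr]=\ee^{\tr AX}\det(I-AS/\pi)^{-k/2}\sum_i\tr_i\bigl((B+A/\pi)S_A\bigr).
\]
By \eqref{minors}, the terms with $i\le k$ are images of regular weights under $D_k$. The terms with $i>k$ vanish whenever $S$ has rank at most $k$, so they are annihilated by $D_k^+$. This proves the assertion about $\varrho_k$. If we choose $c_\gamma,c_\gamma'\in\cM$, all measures in \eqref{main} thus have regular weights.

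Let $K,K'\in\cK^n$, and choose decreasing sequences of polytopes $P_i\to K$ and $P_i'\to K'$. For every $g$, either $P_i\cap gP_i'\to K\cap gK'$ or these intersections are eventually empty. Use \eqref{main} for $P_i,P_i'$ with bounded continuous functions $f(x)h(g^{-1}x)$ in place of the sets. The integrand on the left is bounded by a constant times $V_j(P_1\cap gP_1')$, which is integrable. Dominated convergence gives the formula for $K,K'$ and continuous functions, and a monotone class argument gives it for Borel sets.

The same approximation applies to Theorem \ref{T2} for $l\le1$. Indeed, $(l-1)_i=0$ if $l\le1$ and $l+i\ge2$, so only the measures $\phi_k^{s,0}$ and $\phi_k^{s,1}$ occur. This proves Theorem \ref{T3}.\qed

\subsection{Borel functions and support measures}

We integrate \eqref{trans} over $\OO(n)$, with
\[
\varphi:=f(x,y/|y|,L)\,h(x',\vartheta^{-1}y/|y|,\vartheta^{-1}L).
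\]
For $k=j$ and $k=n$, one of the two cones is $\{0\}$ and the subspace determinant is one. These values give the first two terms in Theorem \ref{T4}(a).

Let $j<k<n$, and write $F,F'$ for the direction spaces of two faces. Fix unit vectors $u\in F^\perp$ and $u'\in F'^\perp$. For almost all $\vartheta$, the equations
\[
\vartheta u'=\cos\theta\,u+\sin\theta\,e,\qquad\vartheta^{-1}u=\cos\theta\,u'+\sin\theta\,e'
\]
define $\theta\in(0,\pi)$ and unit vectors $e\perp u$, $e'\perp u'$. The angle $\theta$ has density $(\omega_{n-1}/\omega_n)\sin^{n-2}\theta$. By invariance under the stabilizers of $u$ and $u'$, the variables $\theta,e,e'$ are independent and $e,e'$ are uniform. Given all three, $\vartheta$ restricts to a uniformly distributed isometry from $\Pi':=\{u',e'\}^\perp$ onto $\Pi:=\{u,e\}^\perp$.

Put $\bar F:=F\cap e^\perp\subset\Pi$ and $\bar F':=F'\cap e'^\perp\subset\Pi'$. Then $L=\bar F\cap\vartheta\bar F'$. The projection $p_\Pi$ maps $F^\perp\cap u^\perp$ onto the complement of $\bar F$ in $\Pi$, with Jacobian $|p_Fe|$, and similarly for $F'$. Hence
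\[
[F,\vartheta F']=\sin\theta\,|p_Fe|\,|p_{F'}e'|\,[\bar F,\vartheta\bar F']_\Pi ,
\]
where the last determinant is computed in $\Pi$. By Lemma \ref{Lshift}, applied in $\Pi$ with $f=1$, the conditional mean of $[\bar F,\vartheta\bar F']_\Pi^2$ is
\begin{equation}\label{c1}
\frac{(k-1)!\,(k'-1)!}{j!\,(n-2)!}.
\end{equation}
The conditional distribution of $\vartheta$, weighted by $[\bar F,\vartheta\bar F']_\Pi^2$, is invariant under $\OO(\bar F)\times\OO(\bar F')$. Under it, $L$ and $\vartheta^{-1}L$ are therefore independent uniform $j$-dimensional subspaces of $\bar F$ and $\bar F'$.

Now write $v=t_1u$ and $v'=t_2u'$, and put
\[
y=r(\cos\alpha\,u+\sin\alpha\,e),\qquad 0<\alpha<\theta,\qquad\alpha':=\theta-\alpha .
\]
Then $\vartheta^{-1}y=r(\cos\alpha'\,u'+\sin\alpha'\,e')$. Moreover, $t_1=r\sin\alpha'/\sin\theta$, $t_2=r\sin\alpha/\sin\theta$ and $\dd t_1\dd t_2=r\,\dd r\,\dd\alpha/\sin\theta$. Integrating over $r$ turns the measure $t_1^{n-k-1}t_2^{n-k'-1}\ee^{-\pi r^2}\dd t_1\dd t_2$ into
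\begin{equation}\label{c2}
\frac{\sin^{k-j-1}\alpha\,\sin^{k'-j-1}\alpha'}{\omega_{n-j}\,\sin^{n-j-1}\theta}\,\dd\alpha .
\end{equation}

The means over $(e,L)$ and $(e',\vartheta^{-1}L)$ give $\frac k{n-1}R_k^\alpha f$ and $\frac{k'}{n-1}R_{k'}^{\alpha'}h$. Integration over $u,u',x,x'$ and summation over the faces then give
\[
\frac{k\,k'}{(n-1)^2}\,\omega_{n-k}\,\omega_{n-k'}\,\Theta_k(P,R_k^\alpha f)\,\Theta_{k'}(P',R_{k'}^{\alpha'}h).
\]
We multiply this by \eqref{c1}, by \eqref{c2}, by $\sin^2\theta$ and by the density of $\theta$. The total power of $\sin\theta$ is $j+1$, and we obtain the measure $\Omega_k$. This proves (a).

If $f$ is continuous and does not depend on $L$, then $R_k^\alpha f$ depends on $F$ only through the factor $|p_Fe|^2$, which is quadratic in $\ell_F$. Lemma \ref{Lcont} extends $\Lambda_k^\alpha$ to $\cK^n$. The extension is a nonnegative measure of total mass $V_k(K)$, since $R_k^\alpha1=1$. Part (b) follows from (a) by the approximation used in Section \ref{S61}.\qed

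\appendix
\section{Continuous extensions}

The following lemma is a standard consequence of the continuity of the normal cycle, which was used for the same purpose in \cite{HS}.

\begin{Lemma}\label{Lcont}
Let $0\le j\le n-1$ and $f(x,u,L)=B_{x,u}(\ell_L,\ell_L)$, where $B$ is a bounded continuous family of bilinear forms on $\bigwedge^j\R^n$. Then $\Theta_j(\cdot,f)$ has a continuous extension to $\cK^n$, and $|\Theta_j(K,f)|\le V_j(K)\sup|f|$.
\end{Lemma}

\begin{proof}
For polytopes, $|\Theta_j(P,f)|\le V_j(P)\sup_{x\in P}|f|$. By locally uniform approximation, we may therefore assume that $B$ is smooth.

Let $B_{IJ}$ be the coefficients of $B$ in the standard basis $(e_I)$ of $\bigwedge^j\R^n$. Let $\theta_J$ be the form on $\Sn$ given at $u$ by
\[
(\eta_1,\dots,\eta_{n-1-j})\mapsto\det(e_J,\eta_1,\dots,\eta_{n-1-j},u).
\]
Consider the $(n-1)$-form $\sum_{I,J}B_{IJ}\,\dd x_I\wedge\theta_J$ on $\R^n\times\Sn$. The normal cycle of a polytope consists of the pieces $F\times(N(P,F)\cap\Sn)$. The form vanishes on such a piece unless $\dim F=j$. In that case its value on the orienting unit tangent vector is $f(x,u,F^0)$, up to a sign fixed by the orientation convention.

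The integral of the form over the normal cycle is thus $\pm\omega_{n-j}\Theta_j(P,f)$. This integral is defined and continuous on $\cK^n$ by \cite[Lemma 4.2]{HS}. The estimate passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. Bernig, D. Hug, \emph{Kinematic formulas for tensor valuations}, J. Reine Angew. Math. 736 (2018), 141--191; arXiv:1402.2750.

\bibitem{Eaton} M. L. Eaton, \emph{Group Invariance Applications in Statistics}, Institute of Mathematical Statistics, 1989.

\bibitem{FW} D. Faifman, T. Wannerer, \emph{The Fourier transform on valuations is the Fourier transform}, arXiv:2309.07048.

\bibitem{Federer} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{Glasauer} S. Glasauer, \emph{A generalization of intersection formulae of integral geometry}, Geom. Dedicata 68 (1997), 101--121.

\bibitem{GHW} P. Goodey, D. Hug, W. Weil, \emph{Kinematic formulas for area measures}, Indiana Univ. Math. J. 66 (2017), 997--1018; arXiv:1507.03353.

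\bibitem{HS} D. Hug, R. Schneider, \emph{Local tensor valuations}, Geom. Funct. Anal. 24 (2014), 1516--1564; arXiv:1309.3998.

\bibitem{HW1} D. Hug, J. A. Weis, \emph{Kinematic formulae for tensorial curvature measures}, arXiv:1612.08427.

\bibitem{HW2} D. Hug, J. A. Weis, \emph{Crofton formulae for tensorial curvature measures: the general case}, arXiv:1612.08847.

\bibitem{HW3} D. Hug, J. A. Weis, \emph{Integral geometric formulae for Minkowski tensors}, arXiv:1712.09699.

\bibitem{McMullen} P. McMullen, \emph{Isometry covariant valuations on convex bodies}, Rend. Circ. Mat. Palermo (2) Suppl. 50 (1997), 259--271.

\bibitem{Muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{Nijenhuis} A. Nijenhuis, \emph{On Chern's kinematic formula in integral geometry}, J. Differential Geom. 9 (1974), 475--482.

\bibitem{RZ} J. Rataj, M. Z\"ahle, \emph{Mixed curvature measures for sets of positive reach and a translative integral formula}, Geom. Dedicata 57 (1995), 259--283.

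\bibitem{Saienko} M. Saienko, \emph{Characterisation of valuations and curvature measures in Euclidean spaces}, Israel J. Math.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} R. Schneider, W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{SchuhWann} J. Schuhmacher, T. Wannerer, \emph{Translation invariant curvature measures of convex bodies}, arXiv:2601.14193.

\bibitem{Wannerer} T. Wannerer, \emph{Integral geometry of unitary area measures}, Adv. Math. 263 (2014), 1--44; arXiv:1308.6163.

\end{thebibliography}

\end{document}
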